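# Parameter ideals beyond finite local cohomology: the index of reducibility and Frobenius test exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a finitely generated module over any Noetherian local ring, with polynomial type $p(M)$. We prove that the largest index of reducibility of a parameter ideal $\mathfrak q$ with $\mathfrak m^nM\subseteq\mathfrak qM$ has exact order of growth $n^{\max(0,\,p(M)-2)}$. In particular, the index of reducibility of parameter ideals is bounded if and only if $p(M)\le2$. This settles the finiteness problem originating with Goto and Suzuki, in the form asked by Quy. We also extend the formula for eventual constancy to an exact formula for all modules. Finally, in every positive characteristic we construct a normal local domain with no uniform Frobenius test exponent for parameter ideals.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a Noetherian local ring and $M$ a finitely generated module of dimension $d\ge1$. The *index of reducibility* of a parameter ideal $\mathfrak q$ of $M$ is
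$$\operatorname{ir}(\mathfrak q;M)=\dim_k\operatorname{Soc}(M/\mathfrak qM).$$

Write $\ell$ for length and $\mu$ for the minimal number of generators. The Matlis dual $D^i$ of $H^i_{\mathfrak m}(M)$ is a finitely generated $\widehat R$-module of dimension at most $i$. Put
$$s_i=\mu(D^i)=\dim_k\operatorname{Soc}H^i_{\mathfrak m}(M),\qquad p(M)=\max_{i<d}\dim D^i,$$
with $\dim 0=-\infty$. The invariant $p(M)$ is Cuong's *polynomial type* [C]. If $\widehat M$ is equidimensional, it is the dimension of the non-Cohen–Macaulay locus of $\widehat M$. The module $M$ has finite local cohomologies exactly when $p(M)\le0$.

### Previous results

Northcott [N] proved that $\operatorname{ir}(\mathfrak q;M)$ is constant in the Cohen–Macaulay case. Two questions arise in general.

*When is the index bounded?* Goto and Suzuki [GSu] proved boundedness when $p(M)\le0$ and for rings of dimension at most three. They also constructed a four-dimensional ring where it fails. Quy [Q1] proved boundedness when $p(M)\le1$, and asked whether it is equivalent to $p(M)\le2$. To our knowledge both implications have remained open; see [LNQ] for a recent summary.

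*When is it eventually constant*, that is, constant on the parameter ideals inside some power of $\mathfrak m$? Following partial results of Goto–Sakurai [GSa], Rogers [Ro] and Liu–Rogers [LR], Cuong and Truong [CT] proved eventual constancy when $p(M)\le0$. The value is $\sum_i\binom di s_i$. Liu and Rogers gave eventually constant examples with $p(M)=1$. For arbitrary modules, Cuong and Quy [CQ] proved constancy on a special class of systems of parameters.

### New results

For large $n$, set
$$\operatorname{ir}_M(n)=\max\{\operatorname{ir}(\mathfrak q;M):\ \mathfrak q\text{ is a parameter ideal of }M,\ \mathfrak m^nM\subseteq\mathfrak qM\}.$$

**Theorem A.** *Let $\delta=\max(0,p(M)-2)$. There are constants $c,C>0$ such that*
$$c\,n^\delta\le\operatorname{ir}_M(n)\le C\,n^\delta\qquad(n\gg0).$$
*Moreover, the following are equivalent:*

1. *$\operatorname{ir}(\mathfrak q;M)$ is bounded over all parameter ideals of $M$;*
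2. *it is bounded over the parameter ideals contained in some power of $\mathfrak m$;*
3. *$p(M)\le2$.*

There are no assumptions on the characteristic, the residue field or the formal fibers. For example, the index is bounded for all excellent local domains of dimension at most four, and for all excellent normal local domains of dimension at most five.

The mechanism is that parameter ideals of $M$ behave like *arbitrary* $d$-generated ideals of finite colength in a ring of dimension $p(M)$. To state this, we may assume that $R$ is complete and regular (see §3). We write $H_i(\mathbf x;G)$ for the homology of the Koszul complex on $\mathbf x$ tensored with a complex $G$.

**Theorem B.** *There are a quotient $T=R/J$ of dimension $\max(0,p(M))$ and a bounded complex $G$ of finitely generated $T$-modules, with $H_i(G)=D^i$ for $i<d$ and $H_i(G)=0$ for $i\ge d$, having the following properties.*

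1. *For every parameter ideal $\mathfrak q=(x_1,\dots,x_d)$ of $M$,*
$$\mu(H_d(\mathbf x;G))\le\operatorname{ir}(\mathfrak q;M)\le s_d+\mu(H_d(\mathbf x;G)).$$
2. *There is an integer $v$ such that the right inequality is an equality whenever $\mathfrak q\subseteq\mathfrak m^v$.*
3. *For any $v\ge1$, every $d$-tuple in $\mathfrak m^vT$ generating an ideal of finite colength is, up to $\mathrm{GL}_d(T)$, the image of a system of parameters of $M$ in $\mathfrak m^v$.*

If $p(M)\le0$, then $J$ is $\mathfrak m$-primary. For $\mathfrak q\subseteq J$ we get $H_d(\mathbf x;G)=\bigoplus_{i<d}(D^i)^{\binom di}$, so Theorem B contains the theorems of Liu–Rogers and Cuong–Truong.

By Theorem A, eventual constancy forces $p(M)\le2$. In §5 we show that this is sharp, and that both constancy and non-constancy occur for each of $p(M)=1,2$. In these two cases Theorem B gives an exact criterion, though not a structural classification. We also answer Questions 1 and 2 of [CQ] in the negative.

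The same mechanism settles another uniformity problem for parameter ideals. In characteristic $p>0$, the Frobenius closure of an ideal $I$ is
$$I^F=\{u:u^{p^e}\in I^{[p^e]}\text{ for some }e\}.$$
The *Frobenius test exponent* $\operatorname{Fte}(I)$ is the least $e$ with $(I^F)^{[p^e]}=I^{[p^e]}$.

Katzman and Sharp [KS] proved that $\operatorname{Fte}$ is bounded on the parameter ideals of a Cohen–Macaulay local ring. This raised the question of whether it is bounded on the parameter ideals of every local ring. The answer is known to be yes for rings with finite local cohomologies [HKSY], weakly $F$-nilpotent rings [Q2], and generalized weakly $F$-nilpotent rings [Ma]; see the recent survey [MM]. Brenner [Br] showed that there need not be a bound over *all* ideals.

**Theorem C.** *Over every algebraically closed field of positive characteristic there is a five-dimensional normal local domain, essentially of finite type, whose parameter ideals have unbounded Frobenius test exponents.*

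## 2. Two Koszul estimates

In this section the base ring is any Noetherian local ring, and sequences lie in its maximal ideal. Complexes are bounded, homologically indexed, and have finitely generated terms. Put
$$K(\mathbf x;X)=K(\mathbf x)\otimes X,\qquad |X|=\sum_i\ell(H_i(X))\in\mathbb N\cup\{\infty\}.$$
Filtering by Koszul degree gives the spectral sequence
$$E^2_{a,b}=H_a(\mathbf x;H_b(X))\Longrightarrow H_{a+b}(\mathbf x;X),\tag{2.1}$$
whose differentials on page $j$ have bidegree $(-j,j-1)$.

**Lemma 2.1.** *Let $\mathbf y=y_1,\dots,y_r$ and $\mathbf z=z_1,\dots,z_s$, with $z_j^n\in(\mathbf y)$ for all $j$. Then*
$$|K(\mathbf y;X)|\le2^rn^s\,|K(\mathbf z;X)|.$$
*In particular, fix $r$ and a complex $X$ whose homology has dimension at most $s$, where $s\ge0$. Then $|K(\mathbf y;X)|=O(n^s)$, uniformly over all $\mathbf y$ whose ideal contains the $n$th power of the maximal ideal.*

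*Proof.* For any complex $Y$ and element $z$, the Koszul long exact sequence gives $|K(z;Y)|\le2|Y|$. The exact triangle $K(z^{n-1})\to K(z^n)\to K(z)\to$ gives $|K(z^n;Y)|\le n|K(z;Y)|$.

Since $z_j^n\in(\mathbf y)$, the complex $K(\mathbf y;X)$ is a direct summand of $K(\mathbf y,\mathbf z^n;X)$. Hence
$$|K(\mathbf y;X)|\le|K(\mathbf y,\mathbf z^n;X)|\le2^r|K(\mathbf z^n;X)|\le2^rn^s|K(\mathbf z;X)|.$$
For the last assertion, fix $\mathbf z$ such that $K(\mathbf z;X)$ has finite length homology. ∎

The next lemma accounts for the number two in Theorem A.

**Lemma 2.2.** *If $|X|<\infty$, then for any two elements $t_1,t_2$ of the maximal ideal,*
$$\mu(H_b(X))\le\ell(H_{b+1}(t_1,t_2;X)).$$

*Proof.* Put $H=H_b(X)$. Since $H$ has finite length, $K(t_1,t_2;H)$ has Euler characteristic zero. Thus
$$\mu(H)\le\ell(H_0(t_1,t_2;H))\le\ell(H_1(t_1,t_2;H)).$$
For two elements, (2.1) has only the columns $0,1,2$, so column $1$ survives unchanged. Therefore $H_1(t_1,t_2;H)$ is a subquotient of $H_{b+1}(t_1,t_2;X)$. ∎

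## 3. Theorem B and the upper bound

### Reduction to a complete regular ring

Let $\widehat{\mathbf x}\subseteq\widehat{\mathfrak m}^v$ be a system of parameters of $\widehat M$. Choose $a\ge v$ with $\mathfrak m^a\widehat M\subseteq\widehat{\mathbf x}\widehat M$, and choose $x_j\in R$ congruent to $\widehat x_j$ modulo $\widehat{\mathfrak m}^{a+1}$. Then $\mathbf x\subseteq\mathfrak m^v$, and Nakayama's lemma gives $\mathbf x\widehat M=\widehat{\mathbf x}\widehat M$.

So completion does not change the collection of quotients $M/\mathfrak qM$ with $\mathfrak q\subseteq\mathfrak m^v$. Neither does replacing $\widehat R$ by a complete regular local ring mapping onto it. The numbers $s_i$ and $p(M)$ are also unchanged. In §§3–4 we therefore assume that $R$ is complete and regular.

### Construction of $G$

Let $P$ be a finite free resolution of $M$, and put $F=\operatorname{Hom}_R(P,R)[\dim R]$. Local duality gives $H_i(F)=D^i$. As in Schenzel's approach to Buchsbaum modules [Sch], we use the truncation triangle
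$$D^d[d]\longrightarrow F\longrightarrow G\longrightarrow,\qquad G=\tau_{<d}F.\tag{3.1}$$

If $M$ is Cohen–Macaulay, take $G=0$ and $J=\mathfrak m$. Otherwise put $I=\bigcap_{i<d}\operatorname{Ann}D^i$. We replace $G$ by a quasi-isomorphic complex killed by a power $J$ of $I$, using descending induction on the degree.

Suppose that $G_j$ is killed by a power of $I$ for all $j>b$. Then so is the module $Z_b$ of cycles in degree $b$. By Artin–Rees, $I^aG_b\cap Z_b=0$ for large $a$. Thus $I^aG_b\to\partial(I^aG_b)$ is an acyclic subcomplex, and factoring it out completes the induction step.

In both cases $T=R/J$ has dimension $\max(0,p(M))$, and $V(J)\subseteq\operatorname{Supp}M$.

### Proof of Theorem B

**(1)** The complex $K(\mathbf x;P)$ has finite length homology. Local duality and the self-duality of the Koszul complex identify the Matlis dual of $M/\mathfrak qM$ with $H_d(\mathbf x;F)$. Hence
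$$\operatorname{ir}(\mathfrak q;M)=\mu(H_d(\mathbf x;F)).$$
The triangle (3.1) gives an exact sequence
$$D^d\xrightarrow{\ \iota\ }H_d(\mathbf x;F)\longrightarrow H_d(\mathbf x;G)\longrightarrow0,$$
where $\iota$ is induced by the inclusion $F\subseteq K(\mathbf x;F)$. Both inequalities follow.

**(2)** We must show that $\iota\otimes k$ is injective when $\mathfrak q\subseteq\mathfrak m^v$ and $v$ is large. This is the dual form of [GSa, Lemma 3.12], and we include a proof.

The map $F\to F/\mathfrak m^vF$ factors through $K(\mathbf x;F)$. It therefore suffices to show that
$$H_d(F)\otimes k\longrightarrow H_d(F/\mathfrak m^vF)\otimes k$$
is injective. Let $Z$ and $B$ be the cycles and boundaries in $F_d$. By Artin–Rees there is an integer $a$ such that
$$\partial^{-1}(\mathfrak m^vF_{d-1})\subseteq Z+\mathfrak m^{v-a}F_d\quad(v\ge a),\qquad Z\cap\mathfrak m^aF_d\subseteq\mathfrak mZ.$$
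Take $v\ge2a$. If $z\in Z$ maps to zero, then
$$z\in\mathfrak mZ+B+(Z\cap\mathfrak m^{v-a}F_d)=\mathfrak mZ+B,$$
as required.

**(3)** Lift the tuple to $y_1,\dots,y_d\in\mathfrak m^v$, and put $J'=J\cap\mathfrak m^v$. Successively choose
$$x_j\in y_j+(y_{j+1},\dots,y_d)+J'$$
outside the minimal primes of $M/(x_1,\dots,x_{j-1})M$. The coset form of prime avoidance allows this, because these primes are not maximal, whereas
$$(x_1,\dots,x_{j-1},y_j,\dots,y_d)+J'=(\mathbf y)+J'$$
is $\mathfrak m$-primary. Then $\mathbf x$ is a system of parameters of $M$. Modulo $J$, it is obtained from $\mathbf y$ by a unitriangular matrix. ∎

### The upper bound in Theorem A

Choose $t_1,t_2\in\mathfrak m$ with $\dim T/(t_1,t_2)T=\delta$. Suppose that $\mathfrak q=(\mathbf x)$ and $\mathfrak m^nM\subseteq\mathfrak qM$. Then
$$\mathfrak m^{n\mu(M)}\subseteq\operatorname{Fitt}_0(M/\mathfrak qM)\subseteq\mathfrak q+\operatorname{Ann}M.$$
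A power of $\operatorname{Ann}M$ lies in $J$. Hence $\mathfrak m^{an}T\subseteq\mathfrak qT$ for a constant $a$ depending only on $M$.

The homology of $K(t_1,t_2;G)$ has dimension at most $\delta$. Theorem B(1), Lemma 2.2, and Lemma 2.1 over $T$ give
$$\operatorname{ir}(\mathfrak q;M)\le s_d+\big|K(\mathbf x;K(t_1,t_2;G))\big|=O(n^\delta).$$
When $p(M)\le2$, this and (2.1) give an explicit bound, valid for every parameter ideal:
$$\operatorname{ir}(\mathfrak q;M)\le s_d+2^d\sum_{i<d}\sum_{a=0}^2\ell(H_a(t_1,t_2;D^i)).\tag{3.2}$$

## 4. The lower bound

**Proposition 4.1.** *Suppose $h=p(M)\ge3$. There are $c>0$ and an integer $C$ such that, for every $n\ge2$, some parameter ideal $\mathfrak q$ of $M$ satisfies*
$$\mathfrak q\subseteq\mathfrak m^n,\qquad\mathfrak m^{Cn}M\subseteq\mathfrak qM,\qquad\operatorname{ir}(\mathfrak q;M)\ge c\,n^{h-2}.$$

This proposition completes the proof of Theorem A. Since $\operatorname{ir}_M$ is nondecreasing, it gives the lower bound when $\delta>0$; for $\delta=0$ the lower bound is trivial. It also gives (2)⇒(3). The bound (3.2) gives (3)⇒(1), and (1)⇒(2) is clear.

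We use the classical idea of linking an almost complete intersection to a Gorenstein ideal with many generators (compare [BE]). We need a version over $\mathbb Z$.

**Lemma 4.2.** *Let $h\ge3$, $n\ge2$ and $r=2n-1$. Put*
$$B=\mathbb Z[X_1,\dots,X_h],\qquad\overline B=B/(X_1^r,\dots,X_h^r).$$
*There is a form $g\in B$ of degree $(h-1)(r-1)$ such that:*

- *$\overline B/g\overline B$ is free over $\mathbb Z$;*
- *$W=(0:_{\overline B}g)$ has a $B$-linear surjection onto $(B/(\mathbf X))^\rho$, for some $\rho\ge n^{h-2}/(h-2)!$.*

*Proof.* Let $U_j\in\mathbb Z[u]$ be the monic Chebyshev polynomial of degree $j$ defined by $U_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$. These polynomials form a $\mathbb Z$-basis of $\mathbb Z[u]$. The functional
$$f\longmapsto\frac2\pi\int_0^\pi f(2\cos\theta)\sin^2\theta\,d\theta$$
sends $U_iU_j$ to $1$ if $i=j$ and to $0$ otherwise. In particular, it is integer valued on $\mathbb Z[u]$.

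Let $\lambda:\mathbb Z[u_1,\dots,u_{h-1}]\to\mathbb Z$ be its tensor power. By setting $X_h=1$ and $X_i=u_i$ for $i<h$, identify $B_j$ with the polynomials of degree at most $j$. The products $U_\alpha=\prod_iU_{\alpha_i}(u_i)$ with $|\alpha|\le j$ form a $\mathbb Z$-basis of $B_j$, orthonormal for $\lambda$. Define
$$g=\sum_{\beta\in\mathbb N^h,\ |\beta|=r-1}\lambda\big(u_1^{\beta_1}\cdots u_{h-1}^{\beta_{h-1}}\big)\prod_{i=1}^hX_i^{r-1-\beta_i}.$$

Multiplication into the top degree $h(r-1)$ gives a perfect pairing on $\overline B$. For $0\le j\le r-1$, it identifies multiplication by $g$ on $\overline B_j=B_j$ with the map
$$B_j\longrightarrow\operatorname{Hom}_{\mathbb Z}(B_{r-1-j},\mathbb Z),\qquad f\longmapsto\lambda(f\,\cdot\,).$$
This map sends $U_\alpha$ to the corresponding dual basis vector if $|\alpha|\le r-1-j$, and to zero otherwise. For $j\ge r$, the target of multiplication by $g$ is zero. Hence $\overline B/g\overline B$ is free over $\mathbb Z$.

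The same description shows that $W_j=0$ for $j<n$, and that $W_n$ has basis $\{U_\alpha:|\alpha|=n-1\text{ or }n\}$. Thus $W/W_{>n}\cong(B/(\mathbf X))^\rho$, with
$$\rho\ge\binom{n+h-2}{h-2}\ge\frac{n^{h-2}}{(h-2)!}.\qquad∎$$

### Proof of Proposition 4.1

We use an auxiliary integer $e\ge1$, to be fixed at the end. **All implied constants in this proof are independent of both $n$ and $e$.**

**Step 1: the parameter ideal.** Since $\dim R/J=h<d$, prime avoidance gives a system of parameters
$$t_1,\dots,t_h,w_1,\dots,w_{d-h}$$
of $M$ with all $w_j\in J$. As $V(J)\subseteq\operatorname{Supp}M$, the sequence $\mathbf t$ is a system of parameters of $T$.

Write $\mathbf t^e=t_1^e,\dots,t_h^e$. With $r$ and $g$ as in Lemma 4.2, put
$$\mathbf y=\big(\mathbf t^{re},\,g(\mathbf t^e)\big),\qquad\mathbf x=\big(\mathbf t^{re},\,g(\mathbf t^e)+w_1^n,\,w_2^n,\dots,w_{d-h}^n\big),\qquad\mathfrak q=(\mathbf x).$$
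Clearly $\mathfrak q\subseteq\mathfrak m^n$. Since $2\deg g>h(r-1)$, we have $g^2\in(X_1^r,\dots,X_h^r)$, and hence $w_1^{2n}\in\mathfrak q$. So $\mathfrak q$ contains the $2ne$-th powers of all the $t_j$ and $w_j$. It is therefore a parameter ideal, and
$$\mathfrak m^{C_0ne}M\subseteq\mathfrak qM\tag{4.1}$$
for a constant $C_0$.

Choose $i<d$ with $\dim D^i=h$; necessarily $i\ge h$. Modulo $J$, the sequence $\mathbf x$ is $\mathbf y$ followed by $d-h-1$ zeros. Since $0\le d-i-1\le d-h-1$, the module
$$H=H_{i+1}(\mathbf y;G)$$
is a direct summand of $H_d(\mathbf x;G)$.

Write $\nu(L)=\ell(L/\mathbf t^eL)$. As $H$ is a $T$-module, Theorem B(1) gives
$$\operatorname{ir}(\mathfrak q;M)\ge\mu(H)\ge\frac{\nu(H)}{e^h\,\ell(T/\mathbf tT)}.\tag{4.2}$$
It remains to bound $\nu(H)$ from below.

**Step 2: comparison with Cohen–Macaulay modules.** By Cohen's theorem there are a complete discrete valuation ring $V$ and a local homomorphism $V\to T$ inducing an isomorphism on residue fields. (If $\operatorname{char}k=0$, take $V=k[[X_0]]$ and send $X_0$ to zero.) The map
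$$\Lambda=V[[X_1,\dots,X_h]]\longrightarrow T,\qquad X_j\longmapsto t_j,$$
is finite. Let $T_0$ be its image. Then $\mathbf t$ is a system of parameters of $T_0$, and lengths over $T$ and $T_0$ agree. We work over $T_0$ from now on.

Each $N_b=H_b(G)$ is a finitely generated torsion module over the regular ring $\Lambda$, which has dimension $h+1$. The structure theorem for such modules [Bo, VII, §4.4, Theorem 5] gives a map
$$N_b\longrightarrow N_b'=\bigoplus_j\Lambda/(\varphi_{bj}),\qquad\varphi_{bj}\ne0,\tag{4.3}$$
to a finite direct sum, which is an isomorphism at all primes of height at most one. Its kernel and cokernel have dimension at most $h-1$.

The associated primes of $N_b'$ have height one, so $\operatorname{Ann}_\Lambda N_b$ kills $N_b'$. Thus $N_b'$ is a $T_0$-module, and it is either zero or Cohen–Macaulay of dimension $h$. Moreover $N_i'\ne0$.

Let $B$ act on $N_b'$ through $X_j\mapsto t_j^e$. For $a>0$,
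$$\operatorname{Tor}^B_a(B/(\mathbf X),N_b')=H_a(\mathbf t^e;N_b')=0.$$
The same vanishing holds with $B/(\mathbf X)$ replaced by any graded $B$-module that is finite and free over $\mathbb Z$, as one sees by filtering it by degree.

The only nonzero homology modules of $K(X_1^r,\dots,X_h^r,g;B)$ are $\overline B/g\overline B$ in degree zero and $W$ in degree one. Both are graded, and finite and free over $\mathbb Z$. Consequently,
$$H_a(\mathbf y;N_b')=0\quad(a\ge2),\qquad H_1(\mathbf y;N_b')=W\otimes_BN_b'.\tag{4.4}$$
By Lemma 4.2, $W\otimes_BN_i'$ maps onto $(N_i'/\mathbf t^eN_i')^\rho$. Since $N_i'$ is nonzero and Cohen–Macaulay,
$$\nu(H_1(\mathbf y;N_i'))\ge\rho\,e^h\ge\frac{n^{h-2}e^h}{(h-2)!}.\tag{4.5}$$

**Step 3: the error terms.** Let $Y$ be the direct sum of all kernels and cokernels in (4.3). Fix $z$ in the maximal ideal of $T_0$ with $\dim Y/zY\le h-2$. Call a family $L=L_{n,e}$ of finite length $T_0$-modules *small* if
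$$\ell(L/zL)=O\big((ne)^{h-2}\big).$$
Since $\ell(L/zL)=\ell(0:_Lz)$, small families are closed under submodules, quotients and extensions.

The module $H_a(\mathbf y;Y)/zH_a(\mathbf y;Y)$ embeds in $H_a(\mathbf y;K(z;Y))$. The ideal $(\mathbf y)T_0$ contains a power of the maximal ideal with exponent $O(ne)$. Lemma 2.1, applied to $K(z;Y)$, therefore shows that every $H_a(\mathbf y;Y)$ is small. Factoring (4.3) through its image and using the Koszul long exact sequences, we conclude that
$$H_a(\mathbf y;N_b)\to H_a(\mathbf y;N_b')\ \text{ has small kernel and cokernel.}\tag{4.6}$$

Next, $z^{C_1e}\in(\mathbf t^e)T_0$ for a constant $C_1$. If $L$ is small, Lemma 2.1 gives
$$|K(\mathbf t^e;L)|\le2^hC_1e\cdot2\ell(L/zL)=O(n^{h-2}e^{h-1}).$$
By the long exact sequences for $\mathbf t^e$, it follows that
$$\text{a map with small kernel and cokernel changes }\nu\text{ by }O(n^{h-2}e^{h-1}).\tag{4.7}$$

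**Step 4: conclusion.** Consider the spectral sequence
$$E^2_{a,b}=H_a(\mathbf y;N_b)\Longrightarrow H_{a+b}(\mathbf y;G).$$
By (4.4) and (4.6), all terms in the columns $a\ge2$ are small. Let $H'\subseteq H$ be the filtration step formed by columns $0$ and $1$. Then $H/H'$ is small, and $H'$ maps onto $E^\infty_{1,i}$.

From page two on, no nonzero differential leaves column $1$, and those entering it come from columns $a\ge3$. Hence $E^\infty_{1,i}$ is a quotient of $H_1(\mathbf y;N_i)$ by a small submodule. Now (4.5)–(4.7) give
$$\nu(H)\ge\frac{n^{h-2}e^h}{(h-2)!}-C_2\,n^{h-2}e^{h-1},$$
with $C_2$ independent of $n$ and $e$.

Fix $e\ge2C_2(h-2)!$. By (4.2),
$$\operatorname{ir}(\mathfrak q;M)\ge\frac{n^{h-2}}{2\,(h-2)!\,\ell(T/\mathbf tT)}\qquad\text{for every }n\ge2.$$
Together with (4.1), this proves Proposition 4.1, and hence Theorem A. ∎

## 5. Eventual constancy

**Corollary 5.1.** *If the index of reducibility of parameter ideals of $M$ is eventually constant, then $p(M)\le2$. For each $j\in\{1,2\}$, there are three-dimensional local rings of polynomial type $j$ for which it is eventually constant, and others for which it is not.*

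*Proof.* The first assertion follows from Theorem A.

For the examples, let $S=k[[a,b,c]]$, and let $N\ne0$ be a finitely generated torsion $S$-module with presentation matrix $\varphi$. The transpose $\varphi^*$ is injective. Its cokernel $L$ has projective dimension one, and $\operatorname{Ext}^1_S(L,S)=N$.

The idealization $R_N=S\ltimes L$ thus has dimension three, with $D^0=D^1=0$ and $D^2=N$. In particular $p(R_N)=\dim N$ and $G\simeq N[2]$. By Theorem B, for large $v$ the indices of the parameter ideals in $\mathfrak m^v$ are exactly the numbers
$$s_3+f_N(\mathbf y),\qquad f_N(\mathbf y)=\mu(H_1(\mathbf y;N)).\tag{5.1}$$
Here $\mathbf y$ runs over the triples in the $v$th power of the maximal ideal of $S/\operatorname{Ann}N$ that generate an ideal of finite colength.

*Polynomial type one.* If $N=k[[a]]$, every triple is equivalent to one of the form $(a^n,0,0)$, so $f_N=2$ is constant.

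If $N=k[[a,b]]/(b^2)$, then $f_N(a^n,0,0)=2$. On the other hand,
$$H_1(a^{n+1},a^nb,0;N)\cong N/(a^{n+1},a^nb)N\ \oplus\ (a,b)N/a^{n+1}N$$
needs three generators. So $f_N$ is not eventually constant.

*Polynomial type two.* Let $A=k[[a,b]]$, with maximal ideal $\mathfrak n$. There are two kinds of triples.

- If $(\mathbf y)$ is two-generated, we may take $\mathbf y=(y_1,y_2,0)$. Then $H_1(\mathbf y;A)=A/(\mathbf y)$ and $H_1(\mathbf y;\mathfrak n)\cong\mathfrak n/\mathbf y\mathfrak n\oplus k$. So $f_A=1$ and $f_{\mathfrak n}=3$.
- Otherwise, the syzygy module $Z$ of $\mathbf y$ is free of rank two and lies in $\mathfrak nA^3$. The module $H_1(\mathbf y;A)\cong\operatorname{Ext}^2_A(A/(\mathbf y),A)$ needs two generators. The $1$-cycles of $K(\mathbf y;\mathfrak n)$ are $Z$, and its $1$-boundaries lie in $\mathfrak nZ$. So $f_A=f_{\mathfrak n}=2$.

Both kinds occur in every power of $\mathfrak n$. Thus $f_A$ is not eventually constant, while $f_{A\oplus\mathfrak n}=4$ is constant. ∎

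Cuong and Quy [CQ] introduced the *limit value*
$$\alpha(M)=\lim_{v\to\infty}\ \min_{\mathfrak q\subseteq\mathfrak m^v}\operatorname{ir}(\mathfrak q;M),$$
and a *stable value* $\mathcal N(M)$, the common index of their special systems of parameters. They proved that $\mathcal N(M)\ge\sum_is_i$ [CQ, Theorem 3.4]. Their Question 1 asks whether $\alpha(M)=\mathcal N(M)$ always holds. Their Question 2 asks, in particular, whether $\alpha(M)\ge\sum_is_i$ always holds.

**Corollary 5.2.** *Both questions have negative answers.*

*Proof.* Take $N=\mathfrak n^2$ above, so that $s_2=3$. For $n\ge2$, the syzygy module $Z\cong A^2$ of $\mathbf y=(a^{2n},a^nb^n,b^{2n})$ lies in $\mathfrak n^2A^3$. Hence $H_1(\mathbf y;N)$ is a quotient of $Z$. By (5.1),
$$\alpha(R_N)\le s_3+2<s_3+3=\sum_is_i\le\mathcal N(R_N).\qquad∎$$

## 6. Proof of Theorem C

The notation in this section is independent of the preceding sections. Let $k$ be algebraically closed of characteristic $p>0$. We write $q$ for a power of $p$, and $F$ for the absolute Frobenius.

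We first construct two-generated ideals with unbounded test exponents on a fixed normal surface. We then realize that surface as the non-Cohen–Macaulay locus of a larger ring, and transfer these ideals to parameter ideals.

Fix an ordinary smooth projective curve $C$ of genus two over $k$; such curves exist in every characteristic [Mi]. Frobenius is bijective on $H^1(C,\mathcal O_C)$. The $p$-power torsion points of the abelian surface $\mathcal J=\operatorname{Pic}^0(C)$ form a group isomorphic to $(\mathbb Q_p/\mathbb Z_p)^2$. They are Zariski dense, because the identity component of their closure is an abelian subvariety of $p$-rank two.

Let $\mathcal B=F_*\mathcal O_C/\mathcal O_C$. We use Raynaud's theorem [Ra, Théorème 4.1.1] that $\mathcal B$ has a theta divisor. It says that
$$\Theta=\{L\in\mathcal J:H^0(C,\mathcal B\otimes L)\ne0\}$$
is the support of an effective divisor, whose class is $p-1$ times the principal polarization. We only need that $\Theta$ is nonempty, closed, and of pure dimension one.

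### Classes that vanish late

**Lemma 6.1.** *For every $b\ge1$ there are $L\in\mathcal J$ and $\xi\in H^1(C,L)$ with $F^{b*}\xi\ne0$ and $F^{(b+1)*}\xi=0$.*

*Proof.* Put $\Theta_j=[p^j]^{-1}\Theta$, which is closed of pure dimension one. Let $W=\Theta_0\cup\dots\cup\Theta_{b-1}$.

Suppose that $\Theta_b\subseteq W$. Then $[p]^{-1}W\subseteq W$, and the descending chain of closed sets $[p^j]^{-1}W$ stabilizes. Since $[p]$ is surjective, this forces $[p]^{-1}W=W$. So $W$ is invariant under translation by all $p$-power torsion points. Their density gives $W=\mathcal J$, a contradiction.

Therefore $\Theta_b\setminus W$ is infinite. Choose $L$ in this set with $L^{p^{b+1}}\not\cong\mathcal O_C$. For $0\le j\le b+1$, the bundle $L^{p^j}$ is nontrivial of degree zero, so $h^0(L^{p^j})=0$ and $h^1(L^{p^j})=1$. For $j\le b$, the projection formula gives an exact sequence
$$0\to H^0(\mathcal B\otimes L^{p^j})\to H^1(L^{p^j})\xrightarrow{F^*}H^1(L^{p^{j+1}}).$$
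By the choice of $L$, the last map is injective for $j<b$ and zero for $j=b$. Any nonzero $\xi\in H^1(L)$ works. ∎

Fix a line bundle $\mathcal O(1)$ of degree five on $C$, and put
$$T=\bigoplus_{n\ge0}H^0(C,\mathcal O(n)).$$
This is a two-dimensional normal graded domain. We translate cohomology classes into ideal membership by the syzygy bundle method used by Brenner [Br].

**Lemma 6.2.** *For every $b\ge1$ there are nonzero $f_1,f_2\in T_2$ and $u\in T_3$ such that*
$$u^q\in(f_1^q,f_2^q)\iff q>p^b.$$

*Proof.* Take $L$ and $\xi$ from Lemma 6.1. The bundle $L^{-1}(1)$ has degree five, so it has two sections without a common zero. They give an exact sequence
$$0\to L\to\mathcal O(1)^2\to L^{-1}(2)\to0.\tag{6.1}$$
A nonzero section of $L(1)$ embeds $L^{-1}(2)$ in $\mathcal O(3)$. The composite $\mathcal O(1)^2\to\mathcal O(3)$ is given by two nonzero elements $f_1,f_2\in T_2$.

Since $H^1(\mathcal O(1))=0$, the class $\xi$ is the boundary of some $u\in H^0(L^{-1}(2))\subseteq T_3$. For $q=p^e$, pulling (6.1) back by $F^e$ gives
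$$0\to L^q\to\mathcal O(q)^2\xrightarrow{(f_1^q,\,f_2^q)}L^{-q}(2q)\to0,$$
where $L^{-q}(2q)\subseteq\mathcal O(3q)$. The boundary of $u^q$ is $F^{e*}\xi$. Thus $u^q\in f_1^qT_q+f_2^qT_q$ exactly when $F^{e*}\xi=0$, that is, when $e>b$. ∎

### An auxiliary ring

Let $A$ be the section ring of an ample line bundle on $X=C\times\mathbb P^1$. It is a three-dimensional normal graded domain. The module
$$H^2_{A_+}(A)=\bigoplus_{n\in\mathbb Z}H^1(X,\mathcal O_X(n))$$
has finite length, by Serre vanishing and duality. Its degree zero part is $H^1(C,\mathcal O_C)$. Hence it contains a homogeneous element $\eta$ that is not killed by any iterate of Frobenius.

Choose a homogeneous system of parameters $a_1,a_2,a_3$ of $A$ annihilating $H^2_{A_+}(A)$. Put $A^{(q)}=A/(a_1^q,a_2^q)$, and regard it as a finitely generated graded $k[Y]$-module, with $Y$ acting as $a_3^q$.

**Lemma 6.3.** *There is a homogeneous $s\in A$ such that, for every $q$, the class of $s^q$ generates a $k[Y]$-direct summand of $A^{(q)}$ isomorphic to $k[Y]/(Y)$.*

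*Proof.* Since $A$ is normal, $a_1,a_2$ is a regular sequence. Consequently,
$$H^2_{A_+}(A)=\Gamma_{A_+}\big(H^2_{(a_1,a_2)}(A)\big),$$
compatibly with Frobenius. Also, the map $w\mapsto[w/(a_1a_2)^q]$ identifies $A^{(q)}$ with the submodule of $H^2_{(a_1,a_2)}(A)$ annihilated by $(a_1^q,a_2^q)$.

We may therefore write $\eta=[s/(a_1a_2)]$ with $s$ homogeneous. Its Frobenius images $[s^q/(a_1a_2)^q]$ are nonzero. So $s^q$ is a nonzero element of $\Gamma_{A_+}(A^{(q)})$.

Because $A^{(q)}$ is graded, its $k[Y]$-torsion submodule is its $Y$-power torsion submodule, namely $\Gamma_{A_+}(A^{(q)})$. This submodule embeds in $H^2_{A_+}(A)$, so $Y$ kills it. It is a direct summand of $A^{(q)}$ since $k[Y]$ is a principal ideal domain. The line $k\,s^q$ is in turn a direct summand of it. ∎

### The counterexample

Put $R_0=A\otimes_kT$, and let $R$ be its localization at the homogeneous maximal ideal. Since $k$ is algebraically closed, $R$ is a normal domain of dimension five. It does not depend on $b$.

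Given $b\ge1$, take $f_1,f_2,u$ from Lemma 6.2, and set
$$I=(a_1,\ a_2,\ a_3+f_1,\ f_2)\subseteq R_0.$$
Let $Y$ act on $T/(f_2^q)$ as $-f_1^q$. Then
$$R_0/I^{[q]}\cong A^{(q)}\otimes_{k[Y]}T/(f_2^q).$$
By Lemma 6.3, this $T$-module has a direct summand $T/(f_1^q,f_2^q)$, in which the class of $(su)^q$ corresponds to the class of $u^q$. Therefore
$$(su)^q\in I^{[q]}\iff q>p^b.\tag{6.2}$$

Rescale the gradings of $A$ and $T$ so that $a_3$ and $f_1$ have the same degree. Then $I$ and $su$ are homogeneous, so (6.2) remains true in $R$.

Choose a homogeneous $v\in T$ such that $f_2,v$ is a system of parameters of $T$. For $N\ge1$, put
$$\mathfrak q_N=(a_1,\ a_2,\ a_3+f_1,\ f_2,\ v^N)R.$$
Its radical contains $T_+$, hence $a_3$, and hence $A_+$. So $\mathfrak q_N$ is a parameter ideal of $R$.

By (6.2), $su\in\mathfrak q_N^F$ for every $N$. By Krull's intersection theorem,
$$\bigcap_N\mathfrak q_N^{[p^b]}=I^{[p^b]}R,$$
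and this ideal does not contain $(su)^{p^b}$. Hence $\operatorname{Fte}(\mathfrak q_N)>b$ for all large $N$. As $b$ was arbitrary, Theorem C follows. ∎
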